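\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}

\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}

\title[Typical boundedness of torsion]{Typical boundedness of torsion of elliptic curves with few conjugate isogeny classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

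\begin{document}
\begin{abstract}
We prove that, for every $n$, torsion is typically bounded on the family of elliptic curves whose Galois conjugates lie in at most $n$ isogeny classes. This family contains all $\Q$-curves and all elliptic curves whose $j$-invariant has degree at most $n$.
\end{abstract}
\maketitle

\section{Introduction}

By the theorems of Mazur \cite{mazur}, Kamienny \cite{kam} and Merel \cite{merel}, the torsion of an elliptic curve over a number field of degree $d$ is bounded in terms of $d$. The bound has to grow with $d$, but for special families of curves the growth can be due to a sparse set of degrees. Following Clark, Milosevic and Pollack \cite{cmp}, one says that torsion is \emph{typically bounded} on a family if it becomes bounded once a set of degrees of arbitrarily small upper density is discarded.

Bourdon, Clark and Pollack \cite{bcp} proved that torsion is typically bounded on the family of elliptic curves with complex multiplication (CM). It is not typically bounded on the family of all elliptic curves \cite{cmp}. The curves whose $j$-invariant has a fixed degree $n$ were studied in \cite{cmp}. There, typical boundedness is proved for $n=1$, and for general $n$ under the hypothesis that the prime degrees of isogenies of non-CM curves over all fields of degree $n$ are bounded. This hypothesis is open already for $n=2$; see \cite{bourdon} for a recent discussion. Genao treated the curves with $j$-invariant in one fixed number field \cite{genao1} and the curves isogenous to them \cite{genao2}. When only the degree of that field is fixed, his result also assumes a uniformity hypothesis. For $\Q$-curves, Cremona and Najman \cite{cn} studied fields of odd degree, and Sairaiji and Yamauchi \cite{sy} studied central $\Q$-curves over polyquadratic fields.

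Here we treat all these families at once, with no unproved hypothesis. For an elliptic curve $E$ over a number field, let $i(E)$ be the number of $\Qbar$-isogeny classes among its $\Gal(\Qbar/\Q)$-conjugates. Thus $i(E)=1$ exactly when $E$ is a $\Q$-curve, and $i(E)\leq n$ whenever $E$ is isogenous over $\Qbar$ to a curve whose $j$-invariant has degree at most $n$. We prove the following.

\begin{tm}\label{maintm}
For every $n\geq1$ and $\varepsilon>0$ there are a number $B$ and a set $S$ of positive integers, of upper density at most $\varepsilon$, with the following property. If $K$ is a number field with $[K:\Q]\notin S$ and $E/K$ is an elliptic curve with $i(E)\leq n$, then $\#E(K)_{tors}\leq B$.
\end{tm}

It is deduced from a statement that holds in every degree.

\begin{tm}\label{tm:div}
For every $n\geq1$ there is a positive integer $c(n)$ with the following property. Let $E$ be an elliptic curve with $i(E)\leq n$ over a number field $K$ of degree $d$, and let $p$ be a prime.
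\begin{itemize}
\item[1)] If $E(K)$ has a point of order $p$, then $p-1$ divides $c(n)d$.
\item[2)] The order of $E(K)[p^\infty]$ is bounded in terms of $n$, $p$ and $v_p(d)$.
\end{itemize}
\end{tm}

\begin{remark}
We do not bound the degrees of isogenies, so the hypothesis of \cite{cmp} is avoided rather than proved. All our constants depend on $n$, and we claim nothing new about the family of all elliptic curves.
\end{remark}

Section \ref{sec:more} contains three further consequences. Torsion of curves with $i(E)\leq n$ is uniformly bounded over Galois extensions of bounded exponent (Proposition \ref{prop:exp}). A large prime $p$ that is the order of a point of a $\Q$-curve over a field of degree $d$ satisfies the sharp inequality $p\leq 3d+1$ (Proposition \ref{prop:Q}). Torsion primes of abelian varieties that are geometrically isogenous to a power of a non-CM elliptic curve are bounded almost linearly in the dimension (Proposition \ref{prop:av}).

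The difficulty is that a bound on $i(E)$ gives no known bound on the degree of a field of definition of any curve isogenous to $E$. Elkies' theory of central curves \cite{elkies} provides a polyquadratic extension of a field of degree $i(E)$, and we obtain estimates that do not depend on this extension. The other ingredients are: Parent's results on the winding quotient at prime power level \cite{parent}; the evaluation of an isogeny character at a rational prime, which Banwait and Derickx \cite{bd} combined with formal immersions over fields of bounded degree; the construction of formal immersions by summing over Atkin--Lehner involutions, used for $\Q$-curves by Ellenberg \cite{ellenberg}, Le Fourn \cite{lf}, Le Fourn and Najman \cite[Appendix]{lfn}, and Hashimoto, Keller and Le Fourn \cite{hkl}; and the passage from divisibility to typical boundedness through a theorem of Erd\H{o}s and Wagstaff, which is due to \cite{bcp,cmp}.

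\section{Definitions and known results}\label{sec:2}

All number fields are subfields of $\Qbar$, and $G_F=\Gal(\Qbar/F)$. We write $\chi$ for the $p$-adic cyclotomic character and for its reductions.

\begin{definition}
An elliptic curve $E/\Qbar$ is an \emph{$F$-curve} if it is isogenous to $E^\sigma$ for all $\sigma\in G_F$.
\end{definition}

The stabilizer in $G_\Q$ of the isogeny class of $E$ has index $i(E)$. Hence $E$ is an $F$-curve for a field $F\subseteq\Q(j(E))$ of degree $i(E)$.

Let $E$ be an $F$-curve without CM. For $\sigma\in G_F$ choose an isogeny $\phi_\sigma:E^\sigma\to E$. For each prime $p$, the automorphism $\phi_\sigma\circ\sigma$ of $V_p(E)$ has determinant $\deg(\phi_\sigma)\chi(\sigma)$. Its class in $\PGL(V_p(E))$ does not depend on $\phi_\sigma$, and we get a continuous homomorphism
$$\rho_p:G_F\to\PGL(V_p(E)).$$
So $G_F$ acts on the tree $\cT_p$ of homothety classes of lattices in $V_p(E)$. The orbit of $T_p(E)$ is finite, and is a single vertex for almost all $p$. The center of this orbit is a vertex or the midpoint of an edge, and it is fixed by $G_F$.

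A \emph{path} $\gamma$ of length $k$ in $\cT_p$ is given by lattices $T_0\subset T_k$ with $T_k/T_0$ cyclic of order $p^k$. An \emph{edge} is a path of length $1$, and $\bar\gamma$ denotes the reverse of $\gamma$. We say that a path is fixed if each of its vertices is fixed.

\begin{definition}
Let $\gamma$ be a path of length $k$ fixed by $G_F$. For $\sigma\in G_F$, represent $\rho_p(\sigma)$ by $g\in\GL(T_0)$, and let $a$ be the scalar by which $g$ acts on $T_k/T_0$. We put
$$\alpha_\gamma(\sigma)=\chi(\sigma)\,a^2/\det g\ \in(\Z/p^k\Z)^\times.$$
\end{definition}

This does not depend on the choice of $g$, and $\alpha_\gamma$ is a character of $G_F$. If $\gamma$ is an edge, then $\alpha_\gamma(\sigma)/\chi(\sigma)$ and $\alpha_{\bar\gamma}(\sigma)/\chi(\sigma)$ are the two ratios of the eigenvalues of $\rho_p(\sigma)$, reduced modulo $p$. In particular $\alpha_\gamma\alpha_{\bar\gamma}=\chi^2$.

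\begin{definition}
A \emph{central triple} over $F$ is a non-CM point $x=(E,D,C)$ of $Y_0(Np^k)(\Qbar)$, where $N=\#D$ is squarefree and prime to $p$ and $\#C=p^k$, such that each $G_F$-conjugate of $x$ equals $w_mx$ for some $m\mid N$. Here $w_m$ is the Atkin--Lehner involution.
\end{definition}

The divisor $m$ is unique as $E$ has no CM, so $\Gal(L/F)$ has exponent at most $2$, where $L=F(x)$. Thus
\begin{equation}\label{eq:square}
\sigma^2\in G_L\quad\text{for all }\sigma\in G_F.
\end{equation}
We choose a model of $E$ over $L$. Then $G_L$ acts on $C$ by a character, which we call $\psi$. The next lemma is Elkies' construction \cite{elkies}, carried out away from $p$.

\begin{lemma}\label{lem:central}
Let $E_0$ be an $F$-curve without CM and let $\gamma$ be a path of length $k$ in $\cT_p$ fixed by $G_F$. There is a central triple $(E,D,C)$ over $F$ with $\#C=p^k$ and $\alpha_\gamma|_{G_L}=\psi^2$.
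\end{lemma}
\begin{proof}
The isomorphism classes of curves isogenous to $E_0$ correspond, $G_F$-equivariantly, to the collections of vertices of the trees $\cT_r$ that agree with $T_r(E_0)$ for almost all primes $r$. Cyclic subgroups correspond to paths starting at these vertices. At $p$ we take $\gamma$. At $r\neq p$ we take the center defined above if it is a vertex, and otherwise the edge containing it, oriented arbitrarily. Let $N$ be the product of the primes where we took an edge.

These choices define a triple $(E,D,C)$. An element of $G_F$ can only change it by reversing the edges at the primes dividing some $m\mid N$, and this is the effect of $w_m$. For $\sigma\in G_L$, the class $\rho_p(\sigma)$ is represented by the usual action on $T_p(E)$, which has determinant $\chi(\sigma)$. This gives the last assertion.
\end{proof}

We recall the local properties of $\psi$. Fix an embedding $\Qbar\subset\Qbar_\ell$. If $j(E)$ is not integral there, then $E$ is a quadratic twist of a Tate curve, and we write $\mu_m\subset E$ for the image of the $m$-th roots of unity.

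\begin{lemma}\label{lem:away}
Let $(E,D,C)$ be a central triple over $F$ and let $\ell\neq p$. Let $q$ be the norm of the place of $F$ given by the embedding, and let $\sigma\in G_F$ be a Frobenius element in the decomposition group.
\begin{itemize}
\item[1)] If $j(E)$ is integral, the characteristic polynomial of $\sigma^2$ on $T_p(E)$ is $X^2-aX+q^2$, with $a\in\Z$ and $|a|\leq2q$.
\item[2)] Otherwise $\sigma^2$ acts by $\pm q^2$ on $\mu_{p^\infty}$ and by $\pm1$ on $E[p^\infty]/\mu_{p^\infty}$.
\item[3)] If $\#C=p$, then $\psi^{12}$ is unramified above $\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
In view of \eqref{eq:square}, this follows from \cite[Theorems 2 and 3]{st} and the theory of the Tate curve.
\end{proof}

\begin{lemma}\label{lem:atp}
Let $(E,D,C)$ be a central triple with $\#C=p\geq5$, and let $w$ be a place of $L$ above $p$. There is a totally ramified extension $L'/L_w$ of degree $\delta\leq3$ over which a quadratic twist of $E$ is semistable, with $\delta=2$ only if $j(E)\equiv1728$ and $\delta=3$ only if $j(E)\equiv0$ modulo $w$. Let $e$ be the absolute ramification index of $L'$ and let $\theta$ be the fundamental character of level $1$ of its inertia group. Then $\psi^2=\theta^{2r}$ on this group for some $0\leq r\leq e$. One can take $r\in\{0,e\}$ unless the reduction is supersingular.
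\end{lemma}
\begin{proof}
In the case of potentially good reduction, inertia acts on the prime-to-$p$ torsion through the automorphism group of the reduced curve \cite{st}. We take for $\delta$ the order of its image modulo $\pm1$. The description of $\psi$ is the classification of finite flat group schemes of order $p$ \cite{raynaud}. In the case of potentially multiplicative reduction we take $\delta=1$. For ordinary or multiplicative reduction, $\psi^2$ equals $1$ or $\chi^2=\theta^{2e}$ on inertia.
\end{proof}

We will use three more results. The first is the verification of Kamienny's criterion, stated in terms of cusp forms through their duality with the Hecke algebra.

\begin{tm}\cite{parent}\label{tm:parent}
For every $n$ there is an integer $A(n)\geq1$ with the following property. Let $p^k>A(n)$ be a prime power and let $\ell$ be the least odd prime different from $p$. Then the winding quotient $J_e$ of $J_0(p^k)$ has finitely many rational points, and there are cusp forms $f_1,\ldots,f_n\in S_2(\Gamma_0(p^k))$ with integer coefficients, coming from differentials on $J_e$, such that $\det(a_j(f_i))_{1\leq i,j\leq n}$ is prime to $\ell$.
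\end{tm}

\begin{tm}\cite{bc}\label{tm:cm}
Let $E$ have CM by an order $\OO$ in $M$, and let $H=M(j(E))$. For every $m$, the representation $G_H\to(\OO/m\OO)^\times/\mathrm{im}(\OO^\times)$ given by the action on $E[m]$, which is independent of the model of $E$, is surjective.
\end{tm}

\begin{tm}\cite[Theorem 2]{ew}\label{tm:ew}
The upper density of the set of integers divisible by $p-1$ for some prime $p>y$ tends to $0$ as $y\to\infty$.
\end{tm}

\section{The characters $\alpha_\gamma$ have large order}

In this section $F$ is a number field of degree at most $n$, and $\cT_p$ is the tree of an $F$-curve without CM. The first proposition is an analogue of Merel's theorem for $F$-curves.

\begin{proposition}\label{prop:trivial}
If $G_F$ fixes a path $\gamma$ of length $k$ in $\cT_p$ and $\alpha_\gamma=1$, then $p^k\leq5^{4n}A(n)$.
\end{proposition}
\begin{proof}
Suppose that $p^k>5^{4n}A(n)$. Let $(E,D,C)$ be given by Lemma \ref{lem:central}, so that $\psi^2=1$. Let $\ell\in\{3,5\}$ be the least odd prime different from $p$. Take any embedding $\Qbar\subset\Qbar_\ell$, and let $\sigma$ and $q\leq5^n$ be as in Lemma \ref{lem:away}. The element $\sigma^4$ acts trivially on $C$.

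If $j(E)$ were integral, then $p^k$ would divide the determinant of $1-\sigma^4$ on $T_p(E)$. This is the integer $(q^2+1)^2-a^2$, which is nonzero and at most $(5^{2n}+1)^2$. We may assume $A(n)\geq2$, so this is impossible.

Hence $j(E)$ is not integral. As $\sigma^4$ acts on $\mu_{p^\infty}$ by $q^4$, the order of $C\cap\mu_{p^\infty}$ divides $q^4-1$. So $C\cap\mu_{p^\infty}\subseteq C[p^h]$, where $p^h$ is the largest power of $p$ not exceeding $5^{4n}$.

Now divide the triple by $C[p^h]$. We obtain a central triple whose third member has order $p^{k-h}>A(n)$ and meets $\mu_{p^\infty}$ trivially for every embedding into $\Qbar_\ell$. This contradicts Lemma \ref{appendix:lem}.
\end{proof}

\begin{proposition}\label{prop:order}
There is a positive integer $c_1(n)$ such that, for every prime $p$ and every edge $\gamma$ of $\cT_p$ fixed by $G_F$, the number $p-1$ divides $c_1(n)\ord(\alpha_\gamma)$.
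\end{proposition}
\begin{proof}
Finitely many primes can be absorbed in $c_1(n)$, so we assume that $p$ is large in terms of $n$. Write $\alpha=\alpha_\gamma$ and let $(E,D,C)$ be given by Lemma \ref{lem:central}. We suppose that $p-1$ does not divide $(12n)!\ord(\alpha)$ and derive a contradiction in two steps.

\medskip
{\sc Claim 1:} $\alpha^{12}$ is unramified at every finite place of $F$.

Let $w$ be a place of $L$ above $p$. Since $L/F$ is polyquadratic and $p$ is odd, the absolute ramification index of $w$ is at most $2n$. In Lemma \ref{lem:atp} we therefore have $0\leq r\leq6n$. The character $\theta$ has order $p-1$ and $\theta^{2r}$ is a restriction of $\alpha$, so $p-1$ divides $2r\ord(\alpha)$. By our assumption $r=0$, and so $\psi^{12}$ is unramified at $w$.

By Lemma \ref{lem:away}, $\psi^{12}$ is then unramified at all finite places of $L$. If $\tau$ lies in an inertia group of $G_F$, then $\tau^2$ lies in an inertia group of $G_L$, and $\alpha(\tau)^{12}=\psi(\tau^2)^{12}=1$.

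\medskip
{\sc Claim 2:} For every embedding $\Qbar\subset\Qbar_3$, the invariant $j(E)$ is not integral and $C\neq\mu_p$.

For each place $v\mid3$ of $F$ choose any embedding into $\Qbar_3$ inducing $v$, and a Frobenius element $\sigma_v$ in its decomposition group. Let $q_v$ and $e_v$ be the norm and the ramification index of $v$. Fix a prime $\mathfrak p$ of $\Qbar$ above $p$. By Lemma \ref{lem:away} we have $\psi(\sigma_v^2)\equiv\pi_v\pmod{\mathfrak p}$, where
\begin{itemize}
\item $\pi_v$ is a root of $X^2-aX+q_v^2$, with $|a|\leq 2q_v$, if $j(E)$ is integral;
\item $\pi_v=\pm q_v^2$ if $j(E)$ is not integral and $C=\mu_p$;
\item $\pi_v=\pm1$ if $j(E)$ is not integral and $C\neq\mu_p$.
\end{itemize}
By Claim 1, $\alpha^{12}$ is a character of the narrow class group of $F$, so it is trivial on the ideal $(3)$. Since $\alpha(\sigma_v)^{12}=\psi(\sigma_v^2)^{12}$, we get
$$\xi:=\prod_{v\mid3}\pi_v^{12e_v}\equiv1\pmod{\mathfrak p}.$$
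The algebraic integer $\xi$ lies in a finite set depending only on $n$. As $p$ is large, $\xi=1$. In the three cases above the complex absolute value of $\pi_v$ is $q_v$, $q_v^2$ and $1$. So the third case holds for every $v$, which proves the claim.

\medskip
Since $p>A(n)$, Claim 2 contradicts Lemma \ref{appendix:lem}.
\end{proof}

\section{Torsion is typically bounded}

We begin with the curves with CM.

\begin{lemma}\label{lem:cm}
Let $E$ be an elliptic curve with CM over a field $K$ of degree $d$, with a point $P\in E(K)$ of order $m$. Then the exponent of $(\Z/m\Z)^\times$ divides $12d$. If $K/\Q$ is Galois with group of exponent $t$, it also divides $12t$.
\end{lemma}
\begin{proof}
In the notation of Theorem \ref{tm:cm}, the degree $[KH:H]$ divides $d$. So for $a\in(\Z/m\Z)^\times$ the class of $a^d$ lies in the image of $G_{KH}$. This gives $a^dP=uP$ with $u\in\OO^\times$, and $u^{12}=1$. In the Galois case the class of $a^t$ also lies in this image.
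\end{proof}

For curves without CM we use the following dichotomy.

\begin{lemma}\label{lem:dickson}
Let $E$ be an $F$-curve without CM and let $p\geq5$. One of the following holds.
\begin{itemize}
\item[(a)] There are an extension $F'/F$ of degree at most $2$ and an edge $\gamma$ of $\cT_p$ fixed by $G_{F'}$. If $F'\neq F$, then $\alpha_\gamma$ and $\alpha_{\bar\gamma}$ are conjugate under $G_F$, and the ratio of the eigenvalues of $\rho_p(\sigma)$ reduces to $-1$ for all $\sigma\in G_F\setminus G_{F'}$.
\item[(b)] There is an open normal subgroup $Z$ of $G_F$ on which the ratio of the eigenvalues of $\rho_p$ reduces to $1$, and such that $\chi(Z)$ has index at most $3$ in $\chi(G_F)\subseteq\F_p^\times$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $G_F$ fixes no vertex. Then it stabilizes an unoriented edge, and a subgroup of index $2$ fixes this edge. An element reversing it is represented by a matrix whose trace is divisible by $p$ and whose determinant has valuation $1$, so the ratio of its eigenvalues reduces to $-1$. Thus (a) holds.

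If $G_F$ fixes a vertex, its action on the neighbours has image $\Delta\subseteq\PGL_2(\F_p)$. If $\Delta$ lies in a Borel subgroup, (a) holds with $F'=F$. If it lies in no Borel subgroup but normalizes a split Cartan subgroup, (a) holds with the edge given by one of the two eigenlines. In the remaining cases, by \cite[\S2]{serre}, the group $\Delta$ contains $\PSL_2(\F_p)$, or normalizes a nonsplit Cartan subgroup, or is $A_4$, $S_4$ or $A_5$. A cyclic quotient of $\Delta$ of order dividing $p-1$ then has order at most $3$. Let $Z$ be the kernel of $G_F\to\Delta$. As $\chi(G_F)/\chi(Z)$ is such a quotient, (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:div}]
Put $c(n)=12\,n!\,c_1(2n)$. By Lemma \ref{lem:cm} we may assume that $E$ has no CM. Let $F\subseteq K$ be a field of degree at most $n$ such that $E$ is an $F$-curve.

1) We may assume $p\geq5$. The eigenvalues of $\sigma\in G_K$ on $E[p]$ are $1$ and $\chi(\sigma)$.

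In case (a) of Lemma \ref{lem:dickson}, it follows that each element of $G_{KF'}$ lies in the kernel of $\alpha_\gamma$ or of $\alpha_{\bar\gamma}$. A group is not the union of two proper subgroups. So, after reversing $\gamma$ if necessary,
\begin{equation}\label{eq:a}
\alpha_\gamma=1\quad\text{on }G_{KF'}.
\end{equation}
Hence $\ord(\alpha_\gamma)$ divides $[KF':F']$, which divides $d$. We conclude by Proposition \ref{prop:order}, applied to $F'$.

In case (b) we have
\begin{equation}\label{eq:b}
\chi\equiv1\pmod p\quad\text{on }Z\cap G_K.
\end{equation}
So $\#\chi(Z)$ divides $[Z:Z\cap G_K]$, which divides $[K:F]$ because $Z$ is normal. The index of $\chi(Z)$ in $\F_p^\times$ divides $6\,n!$, and the assertion follows.

2) Let $P\in E(K)$ have order $p^k$ and let $\gamma$ be the path given by $\langle P\rangle$. Let $U\subseteq G_F$ be the kernel of $\alpha_\gamma$ on the group of elements fixing $\gamma$. It contains $G_K$, and it contains the kernel of
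$$(\rho_p,\chi):G_F\to\PGL_2(\Q_p)\times\Z_p^\times.$$
The image of this map has a subgroup of index at most $2$ that is conjugate into $\PGL_2(\Z_p)\times\Z_p^\times$. So the prime-to-$p$ part of $[G_F:U]$ is at most $2(p^2-1)(p-1)$. Since $[G_F:U]$ divides $d$, the fixed field of $U$ has degree at most $n'=2np^{3+v_p(d)}$. Proposition \ref{prop:trivial}, applied to this field, gives $p^k\leq5^{4n'}A(n')$. Finally, the order of $E(K)[p^\infty]$ is at most the square of its exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintm}]
By Theorem \ref{tm:ew} we can choose $y$ so that the integers divisible by $p-1$ for some prime $p>y$ have upper density at most $\varepsilon/(2c(n))$. The set $S_1$ of those $d$ for which $c(n)d$ is such an integer has upper density at most $\varepsilon/2$. Choose $v$ with $\sum_{p\leq y}p^{-v}\leq\varepsilon/2$, and let $S_2$ be the set of integers divisible by $p^v$ for some prime $p\leq y$. Put $S=S_1\cup S_2$.

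Suppose $[K:\Q]\notin S$. By Theorem \ref{tm:div}, only primes $p\leq y$ divide $\#E(K)_{tors}$, and each primary part is bounded in terms of $n$, $y$ and $v$.
\end{proof}

\section{Further consequences}\label{sec:more}

\begin{proposition}\label{prop:exp}
Let $K/\Q$ be a finite Galois extension whose group has exponent $t$, and let $E/K$ be an elliptic curve with $i(E)\leq n$. Then $\#E(K)_{tors}$ is bounded in terms of $n$ and $t$. In particular, the torsion of all $\Q$-curves over the compositum of all quadratic fields is uniformly bounded.
\end{proposition}
\begin{proof}
The CM case is Lemma \ref{lem:cm}. Otherwise we follow the proof of Theorem \ref{tm:div}. By \eqref{eq:a} or \eqref{eq:b}, the order of $\alpha_\gamma$ or of $\chi(Z)$ divides $t$. So $p-1$ divides $c(n)t$ for every torsion prime $p$.

Now fix $p$. The index $[G_F:U]$ is at most the order of a finite quotient, of exponent dividing $t$, of the image of $(\rho_p,\chi)$. Through the adjoint representation this image embeds in $\GL_4(\Z_p)$, which has an open pro-$p$ subgroup of finite rank. The order of a finite $p$-group is bounded in terms of its rank and exponent; see \cite[Chapters 2 and 5]{ddms} for these two facts. Hence $[G_F:U]$ is bounded in terms of $p$ and $t$, and Proposition \ref{prop:trivial} applies.
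\end{proof}

Derickx and Stoll \cite{ds} derived the bound $p\leq3d+1$, for all elliptic curves and large $d$, from conjectures on analytic ranks. For $\Q$-curves it holds unconditionally.

\begin{proposition}\label{prop:Q}
There is an absolute constant $p_0$ such that, if a $\Q$-curve over a field $K$ of degree $d$ has a $K$-point of prime order $p>p_0$, then $p\leq3d+1$. Equality occurs for every prime $p\equiv1\pmod3$.
\end{proposition}
\begin{proof}
The CM case and the last assertion are \cite[Theorem 1]{ccs}. For a curve without CM we follow the proof of Theorem \ref{tm:div} with $F=\Q$. In case (b) it gives $d\geq\#\chi(Z)\geq(p-1)/3$. We show that $p-1$ divides $2d$ in case (a), where we assume \eqref{eq:a} and write $\alpha=\alpha_\gamma$.

Suppose that $F'$ is quadratic. Then $\alpha$ and $\alpha_{\bar\gamma}$ have the same order and their product is $\chi^2$, so $p-1$ divides $4\ord(\alpha)$. If $F'\subseteq K$, then $\ord(\alpha)$ divides $d/2$ and we are done. If not, then $\chi\equiv-1$ on $G_K\setminus G_{F'}$. This set generates $G_K$, so $\chi^2\equiv1$ on $G_K$ and again $p-1$ divides $2d$.

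Suppose now that $F'=\Q$, and let $(E,D,C)$ be given by Lemma \ref{lem:central}. Its conjugates are related by isogenies of degree prime to $p$. So whether $j(E)$ is $3$-integral, and if not whether $C=\mu_p$, does not depend on the embedding into $\Qbar_3$. Lemma \ref{appendix:lem}, applied to the triple and to its image under $w_p$, shows that $j(E)$ is integral above $3$.

Take $\delta,e,r$ as in Lemma \ref{lem:atp}. Here $e\in\{\delta,2\delta\}$ divides $12$. If $\tau$ generates the tame inertia group of $\Q_p$, then $\tau^e$ generates that of $L'$ and $\theta(\tau^e)=\chi(\tau)$. Thus $\alpha^e=\chi^{2r}$ on inertia at $p$. As in Claim 1, $\alpha^{12}$ is unramified at all other primes, so $\alpha^{12}=\chi^{24r/e}$ on $G_\Q$. Evaluating at $3$ as in Claim 2, we find $\pi^{12}\equiv3^{24r/e}\pmod{\mathfrak p}$, where $\pi$ lies in a fixed finite set and $|\pi|=3$. For large $p$ this is an equality, so $2r=e$.

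Hence the reduction above $p$ is supersingular, and the order of $\alpha\chi^{-1}$ on inertia at $p$ divides $\gcd(e,p-1)$. Supersingularity gives $p\equiv3\pmod4$ if $\delta=2$, and $p\equiv2\pmod3$ if $\delta=3$. So this gcd is at most $2$. It follows that $(p-1)/2$ divides $\ord(\alpha)$, which divides $d$.
\end{proof}

\begin{proposition}\label{prop:av}
Let $A$ be an abelian variety over a number field $F$ of degree at most $n$, isogenous over $\Qbar$ to $E^g$ for an elliptic curve $E$ without CM. If $A(F)$ has a point of prime order $p$, then $p-1$ divides $c(n)m$ for some $m$ with $\varphi(m)\leq g$. In particular $p\ll_n g\log\log(16g)$.
\end{proposition}
\begin{proof}
We may assume $p\geq5$. The curve $E$ is an $F$-curve, and $V_p(A)=W\otimes V_p(E)$, where $W=\Hom_\Qbar(E,A)\otimes\Q$ has dimension $g$. An element $\sigma\in G_F$ acts as $s\otimes h$, where $h=\phi_\sigma\circ\sigma$ and $s(w)=w^\sigma\circ\phi_\sigma^{-1}$. So $\sigma^2$ acts as $u\otimes h'$, with $u=\deg(\phi_\sigma)s^2$ and $h'=h^2/\deg(\phi_\sigma)$.

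The determinant of $\sigma$ on $V_p(A)$ is $\chi(\sigma)^g$, so $\det u=1$. Some power of $u$ is a rational scalar, hence $u$ has finite order. Each eigenvalue of $u$ is thus a root of unity whose order $m$ satisfies $\varphi(m)\leq g$. Since $\sigma^2$ fixes a point of order $p$, the reduction of some eigenvalue of $h'$ has order dividing such an $m$.

The eigenvalues of $h'$ are $\chi(\sigma)$ times the ratios of the eigenvalues of $\rho_p(\sigma)$. In case (b) of Lemma \ref{lem:dickson} we conclude by taking $\sigma\in Z$ such that $\chi(\sigma)$ generates $\chi(Z)$. In case (a), for $\sigma\in G_{F'}$, they reduce to $\alpha_\gamma(\sigma)$ and $\alpha_{\bar\gamma}(\sigma)$. No Sylow subgroup of the image of $(\alpha_\gamma,\alpha_{\bar\gamma})$ is a union of two proper subgroups, so we can choose $\sigma$ whose values generate the images of both characters. We conclude by Proposition \ref{prop:order}.
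\end{proof}

\appendix
\section{Reduction of central triples at a small prime}

Propositions \ref{prop:trivial} and \ref{prop:order} rest on the following version of the argument of Mazur and Kamienny. We apply it to a divisor of degree $2^{\omega(N)}[F:\Q]$, which is unbounded. Near the cusp, however, this divisor depends on only $[F:\Q]$ parameters. For one Atkin--Lehner involution and $F=\Q$ this is the observation used in \cite{lf} and \cite[Appendix]{lfn}. We argue with Tate parameters, so that $\ell$ is allowed to divide $N$.

\begin{lemma}\label{appendix:lem}
Let $x=(E,D,C)$ be a central triple over a field $F$ of degree at most $n$, with $\#C=p^k>A(n)$. Let $\ell$ be the least odd prime different from $p$. Then there is an embedding $\Qbar\subset\Qbar_\ell$ for which either $j(E)$ is integral or $C\cap\mu_{p^\infty}\neq0$.
\end{lemma}
\begin{proof}
Suppose not. Replacing $x$ by the central triple $w_{p^k}x$, we may assume that, for every embedding, $j(E)$ is not integral and $C=\mu_{p^k}$. We now fix one embedding.

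Let $\pi:X_0(Np^k)\to X_0(p^k)$ be the map that forgets $D$. Since $x$ is central, the divisor
$$Y=\sum_{\sigma\in G_\Q/G_F}\ \sum_{m\mid N}\pi(w_mx^\sigma)$$
is well defined and rational over $\Q$. By Theorem \ref{tm:parent}, the image of $Y-(\deg Y)\infty$ in $J_e$ is torsion.

For a prime $r\mid N$, the involution $w_r$ exchanges the conditions $D[r]=\mu_r$ and $D[r]\neq\mu_r$, and preserves the corresponding conditions at the other primes. So for each $\sigma$ exactly one of the points $w_mx^\sigma$ has the form $(\Gm/t_\sigma^\Z,\mu_N,\mu_{p^k})$, with $0<|t_\sigma|<1$. The points $\pi(w_mx^\sigma)$ are then the pairs $(\Gm/t_\sigma^{m\Z},\mu_{p^k})$ for $m\mid N$. They lie in the residue disc of $\infty$, with parameters $q=t_\sigma^m$.

The group $\Gal(\Qbar_\ell/\Q_\ell)$ permutes the $t_\sigma$, counted with multiplicity. Hence
$$\prod_\sigma(1-t_\sigma X)=1+u_1X+\cdots+u_nX^n$$
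with all $u_j\in\ell\Z_\ell$, not all zero. Let $\ell^\nu\Z_\ell$, with $\nu\geq1$, be the ideal they generate, and put $s_j=\sum_\sigma t_\sigma^j$. As $\ell$ is odd, $h\nu-v_\ell(h)\geq\nu+1$ for all $h\geq2$. Taking logarithms, we obtain
\begin{equation}\label{eq:newton}
\sum_{j\geq1}\frac{s_j}{j}X^j\equiv-\sum_{j=1}^nu_jX^j\pmod{\ell^{\nu+1}\Z_\ell[[X]]}.
\end{equation}

Let $f=\sum a_iq^i$ be one of the forms of Theorem \ref{tm:parent}. The $\ell$-adic logarithm of $J_e$ attached to $f$ vanishes on torsion points, and on the residue disc of $\infty$ it is given by $\sum a_iq^i/i$. Evaluating it on $Y$ gives
$$0=\sum_{m\mid N}\sum_{i\geq1}\frac{a_i}{i}s_{mi}=\sum_{j\geq1}b_j(f)\frac{s_j}{j},\qquad\text{where } b_j(f)=\sum_{m\mid\gcd(j,N)}m\,a_{j/m}\in\Z.$$
By \eqref{eq:newton} we get $\sum_{j=1}^nb_j(f_i)u_j\equiv0\pmod{\ell^{\nu+1}}$ for $i=1,\ldots,n$. The matrix $(b_j(f_i))$ is obtained from $(a_j(f_i))$ by adding to each column a combination of earlier columns, so it is invertible modulo $\ell$. Thus $\ell^{\nu+1}$ divides every $u_j$, which contradicts the choice of $\nu$.
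\end{proof}

\begin{thebibliography}{99}
\bibitem{bd} B. S. Banwait and M. Derickx, \emph{Towards strong uniformity for isogenies of prime degree}, arXiv:2302.08350.
\bibitem{bourdon} A. Bourdon, \emph{On the finiteness of isolated $j$-invariants for $X_1(N)$}, arXiv:2608.19354.
\bibitem{bc} A. Bourdon and P. L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. 305 (2020).
\bibitem{bcp} A. Bourdon, P. L. Clark and P. Pollack, \emph{Anatomy of torsion in the CM case}, Math. Z. 285 (2017).
\bibitem{ccs} P. L. Clark, B. Cook and J. Stankewicz, \emph{Torsion points on elliptic curves with complex multiplication}, Int. J. Number Theory 9 (2013).
\bibitem{cmp} P. L. Clark, M. Milosevic and P. Pollack, \emph{Typically bounding torsion}, J. Number Theory 192 (2018).
\bibitem{cn} J. E. Cremona and F. Najman, \emph{$\Q$-curves over odd degree number fields}, Res. Number Theory 7 (2021).
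\bibitem{ds} M. Derickx and M. Stoll, \emph{Prime order torsion on elliptic curves over number fields. Part I: Asymptotics}, arXiv:2505.14109.
\bibitem{ddms} J. D. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem{elkies} N. D. Elkies, \emph{On elliptic $K$-curves}, in Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004.
\bibitem{ellenberg} J. S. Ellenberg, \emph{Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. 126 (2004).
\bibitem{ew} P. Erd\H{o}s and S. S. Wagstaff, \emph{The fractional parts of the Bernoulli numbers}, Illinois J. Math. 24 (1980).
\bibitem{genao1} T. Genao, \emph{Typically bounding torsion on elliptic curves with rational $j$-invariant}, J. Number Theory 238 (2022).
\bibitem{genao2} T. Genao, \emph{Typically bounding torsion on elliptic curves isogenous to rational $j$-invariant}, Proc. Amer. Math. Soc. 151 (2023).
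\bibitem{hkl} S. Hashimoto, T. Keller and S. Le Fourn, \emph{Rational points on $X_0(N)^*$ when $N$ is non-squarefree}, preprint, 2025.
\bibitem{kam} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992).
\bibitem{lf} S. Le Fourn, \emph{Surjectivity of Galois representations associated with quadratic $\Q$-curves}, Math. Ann. 365 (2016).
\bibitem{lfn} S. Le Fourn and F. Najman, \emph{Torsion of $\Q$-curves over quadratic fields}, Math. Res. Lett. 27 (2020).
\bibitem{mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).
\bibitem{merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).
\bibitem{parent} P. Parent, \emph{Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres}, J. Reine Angew. Math. 506 (1999).
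\bibitem{raynaud} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\ldots,p)$}, Bull. Soc. Math. France 102 (1974).
\bibitem{sy} F. Sairaiji and T. Yamauchi, \emph{On rational torsion points of central $\Q$-curves}, J. Th\'eor. Nombres Bordeaux 20 (2008).
\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem{st} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).
\end{thebibliography}

\end{document}
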